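\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
   \newtheorem{thm}{Theorem}[section]
   \newtheorem{prop}[thm]{Proposition}
   \newtheorem{cor}[thm]{Corollary}
   \newtheorem{lemma}[thm]{Lemma}
   \newtheorem{q}[thm]{Question}
\theoremstyle{definition}
   \newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\bd}{\partial}
\newcommand{\nb}{\operatorname{nb}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\SL}{\overline{\operatorname{sl}}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\EH}{\mathit{EH}}
\newcommand{\SFH}{\mathit{SFH}}

\begin{document}
\title{Legendrian graphs and negative bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the correspondence between Legendrian ribbons and quasipositive surfaces to all Seifert surfaces. We use it to compare the least number $\nb$ of negative bands in a braid presentation of a link with the defect $\delta$ of its Bennequin inequality. We prove that $\delta\le\nb\le\lceil 3\delta/2\rceil$ and that every pair allowed by these inequalities occurs. The equality $\nb=\delta$, conjectured by T.~Ito and K.~Kawamuro, fails even for a knot with $\delta=1$. We also find a transverse link which attains the Bennequin bound but is not the closure of a strongly quasipositive braid.
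\end{abstract}

\maketitle

\section{Introduction}

Every braid on $b$ strands is a word in the band generators
\[
   \sigma_{i,j}=(\sigma_i\cdots\sigma_{j-2})\sigma_{j-1}
   (\sigma_i\cdots\sigma_{j-2})^{-1}
\]
and their inverses. Such a word describes a Seifert surface of the closed braid, built from $b$ parallel disks and one half-twisted band for each letter. We call it a {\it Bennequin surface}, and call a band {\it positive} or {\it negative} according to the exponent of its letter. Our Seifert surfaces are oriented and have no closed components, but may be disconnected. Let $\nb(F)$ be the least number of negative bands of a Bennequin surface isotopic to $F$. For an oriented link $L$, let $\nb(L)$ be the minimum of $\nb(F)$ over its Seifert surfaces. Thus $F$ is {\it quasipositive} when $\nb(F)=0$, and $L$ is {\it strongly quasipositive} when $\nb(L)=0$.

The boundary of a Bennequin surface $F$ with $k$ negative bands is a transverse link in the standard contact structure $\xi$ on $S^3$, with self-linking number
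\begin{equation}\label{slband}
   \slk(\bd F)=-\chi(F)-2k .
\end{equation}
Write $\SL(L)$ for the maximal self-linking number of $L$, and $\chi(L)$ for the maximal Euler characteristic of its Seifert surfaces. The {\it defects} of a surface and of a link are
\[
   \delta(F)=\tfrac12\bigl(-\chi(F)-\SL(\bd F)\bigr),\qquad
   \delta(L)=\tfrac12\bigl(-\chi(L)-\SL(L)\bigr).
\]
Bennequin's inequality~\cite{bennequin} says that $\delta\ge0$, and \eqref{slband} gives $\delta\le\nb$.

S.~Baader and M.~Ishikawa proved in~\cite{bi} that the quasipositive surfaces are exactly the ribbons of Legendrian graphs, and K.~Hayden extended this to all open books~\cite{hayden}. T.~Ito and K.~Kawamuro conjectured that the defect counts the negative bands, even within each transverse isotopy class~\cite[Conjecture~1]{ik}. For link types their conjecture reads $\nb(L)=\delta(L)$, see~\cite{hik,ciks}. They verified it for $3$-braids and for braids with large fractional Dehn twist coefficient. The case $\delta=0$ is an older problem, which was solved for fibered links in~\cite{hedden,ev}. Recently N.~Iida and T.~Suzuki solved it for all link types, by proving that $\delta(F)=0$ implies $\nb(F)=0$~\cite{is}.

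We treat all values of the defect. We first describe the surfaces with $k$ negative bands in terms of Legendrian graphs (Theorem~\ref{thmtwist}). From this we obtain $\nb(F)\le2\delta(F)$ and $\nb(L)\le\lceil3\delta(L)/2\rceil$ (Theorem~\ref{thmupper}). For $\delta=0$ this is the theorem of Iida and Suzuki, and their elimination of annuli is one step of the proof. We then show that the bounds cannot be improved for any value of $\delta$ (Theorem~\ref{thmrange}). In particular the conjecture of Ito and Kawamuro is false.

The links in Theorem~\ref{thmrange} have many components, so we also construct a knot with $\delta=1$ and $\nb=2$ (Theorem~\ref{thmknot}). Finally we consider the transverse form of the case $\delta=0$, stated in~\cite[Conjecture~2]{ik} and~\cite[Conjecture~4.1]{hayden} and not covered by~\cite{is}. It fails in $(S^3,\xi)$ (Theorem~\ref{thmtrans}).

Taken together, Theorems~\ref{thmupper} and~\ref{thmrange} determine the relation between the two invariants:
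\[
\begin{split}
\{(\delta(F),\nb(F))\}&=\{(d,n)\in\mathbb Z^2\mid 0\le d\le n\le 2d\},\\
\{(\delta(L),\nb(L))\}&=\{(d,n)\in\mathbb Z^2\mid 0\le d\le n\le\lceil 3d/2\rceil\}.
\end{split}
\]
We do not determine the corresponding set for knots. Our examples come from existence arguments, and we have no diagrams of them.

The plan is the following. Section~2 relates Legendrian graphs and convex surfaces to negative bands, and Section~3 proves the upper bounds. Section~4 contains the surface on which the topological counterexamples are based. The links are constructed in Section~5 and the knot in Section~6. Section~7 deals with transverse links and ends with some questions.

\section{Legendrian graphs and Bennequin surfaces}

A {\it Legendrian ribbon} of a Legendrian graph $G$ is a thin surface which retracts onto $G$, is tangent to $\xi$ along $G$, and is transverse to $\xi$ elsewhere. It is oriented by $\xi$. To {\it twist an edge} is to insert a full twist into the ribbon along that edge, in the direction which raises the framing.

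\begin{thm}\label{thmtwist}
A Seifert surface $F$ satisfies $\nb(F)\le k$ if and only if it is isotopic to a Legendrian ribbon with at most $k$ twisted edges.
\end{thm}

\begin{proof}
Replacing a positive band by a negative one inserts exactly such a twist. A Bennequin surface with only positive bands is the ribbon of a Legendrian graph which has an edge along each band~\cite[Lemma~2.1]{bi}. This gives one implication.

For the other, recall the proof of~\cite[Theorem~2.2]{bi}. The front of the graph is made trivalent by moves near its vertices. It is then approximated by a fence diagram, whose vertical segments become positive bands. The approximation can be taken as fine as we wish, so we may assume that each edge to be twisted contains a vertical segment. (See also the proof of~\cite[Proposition~3.3]{hayden}, where every edge of a subdivision becomes a band.) Make one band negative on each of these edges.
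\end{proof}

We will often use L.~Rudolph's theorem that an incompressible subsurface of a quasipositive surface is quasipositive~\cite{rudolph}. We also use the standard theory of convex surfaces~\cite{giroux1,honda1}: flexibility of the characteristic foliation, Legendrian realization of non-isolating graphs, bypasses and folds. Recall that a {\it fold} along a non-isolating curve disjoint from the dividing set is a small isotopy which creates two dividing curves parallel to it.

By a {\it convex Seifert surface} we mean a convex surface $F$ with Legendrian boundary such that every boundary component meets the dividing set $\Gamma$. Its positive and negative regions are denoted by $R_+$ and $R_-$. Put
\[
   d(F)=|R_-\cap\bd F|-\chi(R_-),
\]
where the first term counts arcs. Since $\tb(\bd F)=-|R_-\cap\bd F|$ and $\rot(\bd F)=\chi(R_+)-\chi(R_-)$, the positive transverse push-off of $\bd F$ has
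\begin{equation}\label{sld}
   \slk=\tb-\rot=-\chi(F)-2d(F).
\end{equation}

Such surfaces arise as follows. If $F$ has positively transverse boundary, a perturbation makes its characteristic foliation Morse--Smale. The {\it negative graph} consists of the sinks, the attracting closed leaves, and the negative saddles with their unstable separatrices. Replacing the boundary by a Legendrian approximation turns $F$ into a convex Seifert surface. Its region $R_-$ is a regular neighborhood of the negative graph and of some arcs of $\bd F$. We make this replacement without comment.

\begin{dfn}
An {\it island} is a component of $R_-$ disjoint from $\bd F$. A {\it half-disk} is a disk which meets $\bd F$ in one arc.
\end{dfn}

By Giroux's tightness criterion no island is a disk. Hence every component of $R_-$ contributes a non-negative amount to $d(F)$, and only half-disks and annular islands contribute zero. A Bennequin surface can be positioned so that its foliation has a source for each disk, a saddle of the same sign for each band, and no other singularities or closed leaves~\cite{bennequin}. It then has no islands.

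\begin{lemma}\label{lemspine}
Let $F$ be a convex Seifert surface with $m$ islands. Then $R_+$ is quasipositive and $\nb(F)\le d(F)+m$.
\end{lemma}

\begin{proof}
A spine of $R_+$ is non-isolating. After Legendrian realization its ribbon is isotopic to $R_+$, which proves the first assertion.

Choose $m$ disjoint arcs in $R_+$ which connect the islands, directly or through one another, to components of $R_-$ that meet $\bd F$. Let $R_+'$ be $R_+$ cut along them. Choose also $d(F)+m$ disjoint arcs in $R_-$, with ends on $\Gamma$, which cut each island into a disk and the other components into half-disks. Then $F$ retracts onto the union of $R_+'$ and the latter arcs. So $F$ has a spine $G$ which has its vertices in $R_+$ and meets $R_-$ in exactly these arcs.

The complement of $G$ is a collar of $\bd F$, so $G$ is non-isolating and can be made Legendrian. At each point of $G\cap\Gamma$ the contact planes make a left-handed half turn relative to $F$. Thus $F$ is isotopic to the ribbon of $G$ with $d(F)+m$ twisted edges, and Theorem~\ref{thmtwist} applies.
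\end{proof}

\section{Upper bounds for the number of negative bands}

\begin{thm}\label{thmupper}
Every Seifert surface $F$ and every link $L$ satisfy
\[
   \nb(F)\le2\delta(F),\qquad \nb(L)\le\lceil 3\delta(L)/2\rceil .
\]
\end{thm}

In view of Lemma~\ref{lemspine}, the task is to reduce the number of islands. We do so in two ways.

The first uses sutured Floer homology over $\F$. A contact structure $\zeta$ on a manifold $H$ with convex boundary has an invariant $\EH(\zeta)\in\SFH(-H)$~\cite{hkm1}. Suppose that $H\subset S^3$ and that its exterior $W$ is connected and carries a contact structure. The gluing map of~\cite[Theorem~1.1]{hkm2} is a linear map
\[
   \Phi_W:\SFH(-H)\to\widehat{HF}(-S^3)=\F
\]
which sends $\EH(\zeta)$ to the contact invariant of the glued structure. This invariant vanishes for overtwisted structures, and every tight structure on $S^3$ is isotopic to $\xi$~\cite{eliashberg}. Hence
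\begin{equation}\label{glue}
   \Phi_W(\EH(\zeta))=1\iff\text{the glued contact structure is tight}.
\end{equation}

The next lemma and its proof are due to Iida and Suzuki~\cite{is}, who state it for $d(F)=0$. We give the argument since we need it for every $d(F)$.

\begin{lemma}\label{lemannulus}
Let $F$ be a convex Seifert surface, and let $A$ be an annular component of $R_+$ or $R_-$ disjoint from $\bd F$. Then $F$ is smoothly isotopic to a convex Seifert surface with dividing set $\Gamma\setminus\bd A$. In particular $d(F)$ is unchanged.
\end{lemma}

\begin{proof}
By symmetry let $A\subset R_-$. Take three parallel curves, namely the core of $A$ and one curve in $R_+$ on each side of $A$.

Suppose first that their union is non-isolating. By flexibility they lie in an annulus $B\subset F$ whose foliation is rotation invariant and points out of $B$, and they are its only closed leaves. A neighborhood of $B$ is then a solid torus $S^1\times D$ with an $S^1$-invariant contact structure, and $B=S^1\times\gamma$ for the horizontal diameter $\gamma$ of $D$. The fibers are Legendrian over three vertical chords.

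There are two other ways to join the six endpoints by three parallel chords, and each can be drawn so as to meet $\gamma$ once. They define two $S^1$-invariant contact structures which agree with the given one near the boundary. The three invariants $\EH$ add up to zero, see~\cite{hkm2} and~\cite[Proposition~2.6]{mathews}. By~\eqref{glue}, one of the two new contact structures on $S^3$ is tight. For this structure $B$ has, after a perturbation, a single closed leaf, which is repelling. The foliation outside $B$ is unchanged, so $F$ is convex with dividing set $\Gamma\setminus\bd A$. Now isotope the new structure to $\xi$.

If the three curves are isolating, some component $Q$ of $R_+$ is bounded by a single component of $\bd A$. This happens on one side of $A$ only, because $F$ has no closed components. As $Q$ is not a disk, we can fold along a non-separating curve in $Q$, creating an annular island $A'$. The first case now applies to $A$, and after that to $A'$.
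\end{proof}

The second way is to add a tube, which removes two islands at the price of one negative band.

\begin{lemma}\label{lemtube}
Let $F$ be a convex Seifert surface with $m\ge2$ islands. Then $\bd F$ bounds a convex Seifert surface $F'$ with $d(F')=d(F)+1$ and $m-2$ islands.
\end{lemma}

\begin{proof}
There is an arc $\gamma\subset R_+$ from a component $O$ of $R_-$ that meets $\bd F$ to some island $P_2$. Let $P_1$ be another island, and let $\gamma'$ be a non-separating proper arc in $P_1$.

By flexibility we may assume that the foliation has the following form. A rectangle around $\gamma$ contains one source $e$, and each of its two long sides consists of a positive saddle and its unstable separatrices. Two leaves from $e$ end at these saddles, and the two open families of leaves between them run into $O$ and into $P_2$. Likewise, a rectangle around $\gamma'$ contains one sink $s$, which receives one separatrix from each of two negative saddles on its long sides.

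Join $e$ to $s$ by a positively transverse arc with interior disjoint from $F$. Since $e$ and $s$ have opposite signs, the arc meets the positive side of $F$ at both ends. Tubing along it gives an oriented surface $F'$. In coordinates with $\xi=\ker(dz+r^2d\theta)$ the tube is $r=\rho(z,\theta)$. Its foliation is nonsingular, runs from the end at $s$ to the end at $e$, and satisfies $d\theta/dz=-\rho^{-2}$. By decreasing $\rho$ in the middle of the tube we can therefore realize any orientation preserving holonomy. We choose it so that one of the two negative separatrices runs into $O$ and the other into $P_2$.

A leaf which has passed through the tube cannot return to $P_1$. So no recurrence is created, and no leaf runs from a negative to a positive singularity. By~\cite{giroux2}, $F'$ is convex. Its negative region is obtained by cutting $P_1$ along $\gamma'$ and joining the two sides of the cut by strips to $O$ and to $P_2$. This raises $d$ by one. Since $\gamma'$ is non-separating, both $P_1$ and $P_2$ are now connected to $O$.
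\end{proof}

\noindent
{\it Proof of Theorem~\ref{thmupper}.}\;\,
Represent $\bd F$ by a transverse link of maximal self-linking number and make $F$ convex. Then $d(F)=\delta(F)$ by~\eqref{sld}. By Lemma~\ref{lemannulus} we may assume that no island is an annulus, so the number $m$ of islands is at most $\delta(F)$. Lemma~\ref{lemspine} gives the first inequality.

For the second, take $F$ with $\chi(F)=\chi(L)$. Apply Lemma~\ref{lemtube} $\lfloor m/2\rfloor$ times and then Lemma~\ref{lemspine}. This gives
\begin{equation}\label{tubebound}
   \nb(L)\le d(F)+\lceil m/2\rceil\le\lceil3\delta(L)/2\rceil .
\end{equation}
\qed

\section{A surface which needs two negative bands}

Take a Legendrian graph whose ribbon is a once-punctured torus, and let $\Sigma$ be the boundary of its standard neighborhood. This is a convex surface of genus two with a single dividing curve $C$. Let $P$ be its negative region, a once-punctured torus. Fold $\Sigma$ along a non-separating curve in the positive region, and let $E$ be the closure of the complement of the new negative annulus. Then $E$ is a twice-punctured torus with positively transverse boundary. It has $d(E)=1$, and $P$ is its only island. We say that a simple closed curve {\it crosses} $C$ if it cannot be isotoped off $C$.

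We shall surround $E$ by a ribbon which prevents the removal of this island.

\begin{prop}\label{proplock}
There is a connected Legendrian ribbon $R$, disjoint from $E$ and with $\chi(R)<0$, with the following property. If $E'\subset E$ is either $P$ or an annulus whose core crosses $C$, then $E'\sqcup R$ is not quasipositive.
\end{prop}

The proof rests on the semi-local Bennequin inequality of E.~Giroux, see~\cite[\S4]{giroux3} and~\cite[Theorem~5.6]{etnyre}. Let $\Sigma\times\R$ carry a tight $\R$-invariant contact structure, where $\Sigma$ is closed of positive genus with dividing set $\Gamma$. If a Legendrian curve is isotopic to an essential simple closed curve $c\subset\Sigma$, then its twisting relative to the framing given by $\Sigma$ satisfies
\begin{equation}\label{semilocal}
   \operatorname{tw}\le-\tfrac12\, i(c,\Gamma).
\end{equation}
Here $i$ denotes the geometric intersection number.

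Let $H=E\times[-1,1]$ be a thin invariant neighborhood of $E$ with rounded corners, and let $W$ be its exterior. The boundary of $H$ is convex, with dividing set $\bd E\cup(C\times\{\pm1\})$. We shrink $E$ slightly into the interior of $H$.

\begin{lemma}\label{lemH}
Let $\zeta$ be a contact structure on $H$ which agrees with $\xi$ near $\bd H$. If $\zeta\cup\xi|_W$ is tight, then $\zeta$ is isotopic to $\xi|_H$ relative to the boundary.
\end{lemma}

\begin{proof}
Cut $E$ into a disk by three proper arcs $a_0,a_1,a_2$, where $a_0$ misses $P$ and joins the two boundary components, while $a_1$ and $a_2$ each meet $P$ in one non-separating arc. Put $D_i=a_i\times[-1,1]$. Then $\bd D_0$ meets the dividing set twice, and $\bd D_1$ and $\bd D_2$ meet it six times.

We first show that $\EH(\zeta)=\EH(\xi|_H)$. Decomposing along the product disk $D_0$ does not change $\SFH$~\cite{juhasz}, and leaves $P\times[-1,1]$ with three parallel sutures. A Heegaard diagram of this sutured manifold is a torus with three holes, with one $\alpha$-curve around the first two holes and one $\beta$-curve around the last two. The curves meet in two points of opposite sign. Hence each of the two parts of $\SFH(-H)$ for the relative mod $2$ grading has dimension at most one. Contact invariants are homogeneous, since they are represented by single generators. The map $\Phi_W$ preserves the relative grading, since it is defined by adjoining fixed intersection points to each generator~\cite{hkm2}. By~\eqref{glue}, $\Phi_W$ is nonzero on both $\EH(\zeta)$ and $\EH(\xi|_H)$. So these classes have the same parity and are equal.

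Call an arc in $E$ {\it admissible} if it runs from $\bd E$ to $C$ and then crosses $P$ along a non-separating arc. The handlebody bounded by $\Sigma$ has a meridian disk whose boundary meets $P$ in a non-separating arc and crosses the fold once. This boundary meets the dividing set in four points, two of which are adjacent and lie on $C$. When the disk is convex, its two dividing arcs cut off opposite points, so one of them cuts off a point of $C$. Thus $W$ contains a bypass along some admissible arc on one face of $H$, say $E\times\{1\}$.

Any two admissible arcs are related by an orientation preserving diffeomorphism of the pair $(E,P)$. Hence, for every admissible arc $\mu\subset E\times\{1\}$, there is a contact embedding of $(H,\xi|_H)$ in $(S^3,\xi)$ whose exterior $W_\mu$ contains a bypass along $\mu$. As $\EH(\zeta)=\EH(\xi|_H)$, it follows from~\eqref{glue} that $\zeta$ also glues to a tight structure with $W_\mu$. Bypasses on both sides of one arc form an overtwisted disk. So $(H,\zeta)$ contains no bypass along $\mu$.

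Now make the disks $D_i$ convex for $\zeta$, with Legendrian boundary. The disk $D_0$ has one dividing arc. For $i=1,2$, no dividing arc of $D_i$ cuts off just one of the two adjacent points of $\bd D_i\cap(C\times\{1\})$, since it would give a bypass along an admissible arc. Number the six points of $\bd D_i$ by $\mathbb Z/6$, these two being $0$ and $1$. In the five possible dividing sets, the points cut off by outermost arcs are
\[
   \{0,3\},\quad\{1,4\},\quad\{2,5\},\quad\{0,2,4\},\quad\{1,3,5\}.
\]
Only the third is allowed. The same reasoning applies to $\xi|_H$, so the two structures have the same dividing sets on all three disks. These cut $H$ into a ball, and the assertion follows from~\cite{eliashberg}.
\end{proof}

\noindent
{\it Proof of Proposition~\ref{proplock}.}\;\,
Choose a contact cell decomposition of $W$ as in~\cite{hkm1}. Thus the $1$-skeleton $G$ is Legendrian, the boundary of every $2$-cell has $\tb=-1$, and $\bd W$ is a subcomplex. We may assume that $G$ contains a spine of $P\times\{1\}$, since on $\bd W$ we can use spines of the regions joined by arcs across the dividing set. Let $R$ be the ribbon of $G$.

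As $P$ is a negative region, $R$ contains a parallel copy $-P$ of $P$ with the opposite orientation. The boundary of $P\sqcup-P$ bounds an annulus, so this surface does not have maximal Euler characteristic. Hence it is not quasipositive, and neither is $P\sqcup R$.

Let $E'$ be an annulus with core $c$, and suppose that $E'\sqcup R$ is quasipositive. Then it is a Legendrian ribbon for some tight contact structure $\xi'$ on $S^3$. By flexibility on $R$ we may isotope $\xi'$ so that it agrees with $\xi$ near $G$. The $2$-cells then have $\tb=-1$ for $\xi'$ too, so each has a single dividing arc when made convex. By flexibility on the $2$-cells and uniqueness on the $3$-cells, we can arrange that $\xi'=\xi$ on $W$. These isotopies are supported near $W$, away from $c$.

By Lemma~\ref{lemH}, $\xi'|_H$ is isotopic to $\xi|_H$. So $c$ is isotopic, within the invariant neighborhood of $\Sigma$, to a Legendrian curve with twisting zero. By~\eqref{semilocal}, $c$ does not cross $C$.
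\qed

\vspace{3mm}

The following observation explains how the proposition is used.

\begin{lemma}\label{lemcurve}
Let $Y\supset P$ be a connected surface with non-empty boundary. Let $O\subset Y$ be either a proper arc, or a connected incompressible subsurface of the interior with $\chi(O)=-1$ which cannot be isotoped into $P$. Then $Y\setminus O$ contains, up to isotopy, either $P$ or a curve which crosses $C$.
\end{lemma}

\begin{proof}
A boundary parallel arc can be isotoped off $P$. If $O$ is any other arc, replace it by the pair of pants which is a neighborhood of $O$ and of the boundary components it meets. Suppose that no component of $\bd O$ crosses $C$. A separating curve in a pair of pants or a once-punctured torus is peripheral, so $C$ can be isotoped off $O$. Then $O$ lies inside or outside $P$, and it does not lie inside.
\end{proof}

\begin{cor}\label{corlock}
If $O\subset E$ is as in Lemma~\ref{lemcurve}, then $(E\setminus O)\sqcup R$ is not quasipositive. In particular, if $E\sqcup R$ is presented as a Bennequin surface with no negative band in $R$, then $E$ contains at least two negative bands.
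\end{cor}

\begin{proof}
The first assertion follows from Lemma~\ref{lemcurve}, Proposition~\ref{proplock} and Rudolph's theorem. For the second, let $O$ be the cocore of the only negative band, or any arc if there is none.
\end{proof}

\section{Links with prescribed defect and number of negative bands}

\begin{thm}\label{thmrange}
Let $m,r\ge0$. There is a link $L$ with a Seifert surface $\hat F$ such that
\[
   \delta(L)=\delta(\hat F)=m+r,\qquad
   \nb(L)=\lceil3m/2\rceil+r,\qquad \nb(\hat F)=2m+r .
\]
Hence every pair allowed by $0\le\delta\le\nb$ and Theorem~\ref{thmupper} occurs, both for surfaces and for links.
\end{thm}

To pass from surfaces to links we must control all Seifert surfaces of bounded genus. The next lemma does this by adding annuli. Its second step adapts K.~Hartshorn's argument on the distance of Heegaard splittings~\cite{hartshorn}.

\begin{lemma}\label{lemrigid}
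Let $F$ be a Seifert surface without disk components, and let $n\ge0$. There is a Legendrian link in the complement of $F$ whose ribbon $A$ has the following property. Every incompressible Seifert surface $S$ of $L=\bd F\cup\bd A$ with $\chi(S)\ge\chi(F)-n$ is isotopic, relative to $L$, to one which contains all components of $F$ of negative Euler characteristic.
\end{lemma}

\begin{proof}
Put $N=n-\chi(F)$. For each component $F_i$ of $F$, let $U_i$ be a thin regular neighborhood and let $\Sigma_i=\bd U_i$. Extending $F_i$ slightly, we obtain annuli which join $\bd F_i$ to curves in $\Sigma_i$. Let $\ell_i$ be one of these curves. The manifold $U_i\setminus\bd F_i$ is irreducible and has incompressible boundary. By~\cite{myers}, the exterior of $\bigcup U_i$ contains a knot $w$ whose exterior in it is irreducible and boundary irreducible. Thus $S^3\setminus(\bd F\cup w)$ is irreducible, and each $\Sigma_i$ is incompressible in it.

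For each $i$ with $\chi(F_i)<0$, take a collar $\Sigma_i\times[0,2]$ outside $U_i$ and disjoint from $w$. The curve graph of $\Sigma_i$ has infinite diameter~\cite{mm}. So we can choose an essential curve $u_i\subset\Sigma_i\times\{1\}$ at distance greater than $2N+3$ from $\ell_i$. Approximate $w$ and the $u_i$ by Legendrian knots. Stabilize until the contact framing of each $u_i$ differs from its framing in $\Sigma_i$ by more than $N$. Let $A$ be the ribbon of this link.

One component of $\bd A$ is a copy of $w$, and the others are homotopically non-trivial in the complement of $\bd F\cup w$. Hence the exterior of $L$ is irreducible, and $S$ has no disk components. Note that $S$ induces on $L$ the same framing as $F\sqcup A$, since this framing is determined by linking numbers.

{\it Step 1.} Let $V_i$ be a thin solid torus around $u_i$ which contains the corresponding annulus of $A$. We show that $S$ can be isotoped off the tori $\bd V_i$. They are incompressible in the exterior of $L$. Let $S$ meet them minimally, and suppose that it meets $\bd V_i$.

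The space $V_i\setminus L$ is the product of a pair of pants and a circle, and the two boundary curves of $S$ in it are fibers. So $S\cap V_i$ consists of vertical annuli, and $S\cap\bd V_i$ has the slope of the contact framing. The surface $S'=S\setminus\bigcup V_j$ is incompressible, and by minimality it is boundary incompressible along the tori $\bd V_j$.

Let $S'$ meet $\Sigma^\circ=(\Sigma_i\times\{1\})\setminus V_i$ minimally. The intersection consists of arcs and circles which are essential in $\Sigma^\circ$, and there are more than $N$ arcs by the choice of framing. They cut $S'$ into pieces, none of which is a disk. Indeed, the boundary of a disk would be inessential in $\Sigma_i$ by incompressibility. It would then miss $u_i$ or form a bigon with it, giving an inessential circle or arc in $\Sigma^\circ$. Therefore $\chi(S)=\chi(S')<-N$, a contradiction.

{\it Step 2.} Push $\Sigma_i\times\{1\}$ just below $V_i$, and shrink $U_i$ towards $F_i$. We obtain a layer $Y=\Sigma_i\times[0,1]$, disjoint from $L$, such that $S$ misses $\ell_i$ at the bottom and $u_i$ at the top. Make the height function on $S\cap Y$ Morse, with distinct critical values. We claim that some level meets $S$ only in curves which are inessential in $\Sigma_i$.

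Suppose not. The level curves just below and just above a critical value project to disjoint curves of $\Sigma_i$. So the essential level curves span a connected subgraph of the curve graph, which comes within distance one of $\ell_i$ and of $u_i$. It has more than $2N$ vertices at distance at least two from both. Choose a level curve for each of these vertices. These curves are disjoint, and they are essential in $S$.

None of them is parallel in $S$ to another one or to $\bd S$. To see this, consider the annulus of such a parallelism. A curve of intersection with $\bd Y$ which is inessential in the annulus bounds a disk in $\bd Y$, and can be removed by a homotopy. Hence our curve would be homotopic in $Y$ to another chosen curve or to a curve of $S\cap\bd Y$, which is impossible. But $S$ carries at most $3N/2$ disjoint, non-parallel, non-peripheral essential curves. This proves the claim.

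{\it Step 3.} By incompressibility and irreducibility we can isotope $S$ off the levels found in Step~2, for all $i$ at once. After enlarging $U_i$, the surface $S\cap U_i$ is incompressible with boundary $\bd F_i$. Let it meet the annuli between $\bd F_i$ and $\Sigma_i$ minimally, and cut $U_i$ along them to obtain $F_i\times[0,1]$. By~\cite[Proposition~3.1]{waldhausen} the pieces are horizontal copies of $F_i$. At each annulus, as many sheets pass above $\bd F_i$ as below it. So the middle sheet is bounded by $\bd F_i$, and any other sheets would form closed components. Thus $S\cap U_i$ is isotopic to $F_i$.
\end{proof}

If all components of $F$ have negative Euler characteristic, then the rest of $S$ is bounded by $\bd A$. It has $\chi\le0$ by Bennequin's inequality. In this case we therefore have
\begin{equation}\label{chiL}
   \chi(L)=\chi(F).
\end{equation}

\noindent
{\it Proof of Theorem~\ref{thmrange}.}\;\,
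The unknot settles the case $m=r=0$. Otherwise put $M=4(m+r)+1$. A {\it block} is the union of $E$ and $M$ parallel Legendrian copies of $R$. Let $Z$ be the Bennequin surface of the word $\sigma_1\sigma_1\sigma_1^{-1}$. It is bounded by the unknot and has $\chi(Z)=-1$.

Let $F$ be the split union of $m$ blocks and $r$ copies of $Z$. Take $A$ from Lemma~\ref{lemrigid} with $n=M$, and put $\hat F=F\sqcup A$ and $L=\bd\hat F$. By~\eqref{chiL}, $\delta(L)=\delta(\hat F)$. The surface $\hat F$ has $d(\hat F)=m+r$ and $m$ islands. So~\eqref{sld}, \eqref{tubebound} and Lemma~\ref{lemspine} show that the three invariants are at most the stated values.

Let $T$ be a transverse representative of $L$. For a union $Y$ of components of a Seifert surface of $T$, put $d_T(Y)=\frac12(-\chi(Y)-\slk(\bd Y))$. This number is non-negative and additive over components. We have $d_T(Z)\ge1$. In each block, $d_T(E)$ and $d_T(R)$ cannot both vanish for any copy of $R$, by Theorem~\ref{thmupper} and Proposition~\ref{proplock}. Hence $\delta(L)=m+r$.

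If $\hat F$ is presented as a Bennequin surface with fewer than $2m+r$ negative bands, then each block has a copy of $R$ without negative bands. By Corollary~\ref{corlock} each $E$ has at least two, and each $Z$ has at least one. This contradiction shows that $\nb(\hat F)=2m+r$.

Finally, let $S$ be a Bennequin surface of $L$ with $k\le2(m+r)$ negative bands, and let $T=\bd S$. By~\eqref{slband} and~\eqref{chiL} we have $\chi(S)\ge\chi(F)-2k$ and $d_T(\hat F)\le k<M$. So each block has a copy of $R$ with $d_T(R)=0$, and therefore $d_T(E)\ge1$ for every copy of $E$.

Compress $S$, discarding closed components, until it is incompressible. By Lemma~\ref{lemrigid} the result contains $F$, up to isotopy. Let $S_j$ be a component of $S$, with $k_j$ negative bands. Let $Y_j$ be the surface into which it is compressed, and suppose that $Y_j$ contains $m_j$ copies of $E$ and $r_j$ copies of $Z$. Put $t_j=\frac12(\chi(Y_j)-\chi(S_j))$. Each compression raises $\chi$ by at least two and adds at most one component. So $Y_j$ has at most $t_j+1$ components, and $Y_j=S_j$ if $t_j=0$. Moreover
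\[
   k_j=d_T(S_j)=t_j+d_T(Y_j)\ge t_j+m_j+r_j .
\]
The surfaces $Y_j$ with $k_j>0$ have at most $2k<M$ components in all. Hence each block has a copy of $R$ which is a component of $S$ without negative bands.

We claim that $k_j\ge\frac32m_j+r_j$. If $m_j=1$ and $t_j=0$, then $S_j$ is a copy of $E$, and $k_j\ge2$ by Corollary~\ref{corlock}. In all other cases $t_j\ge m_j/2$, because $t_j\ge m_j-1$. This proves the claim. Summing over $j$ gives $k\ge\lceil3m/2\rceil+r$.
\qed

\section{A knot which needs two negative bands}

\begin{thm}\label{thmknot}
There is a knot $K$ with $\delta(K)=1$ and $\nb(K)=2$.
\end{thm}

On a connected surface the cocore of a single negative band may run through every copy of $R$, so Corollary~\ref{corlock} does not apply directly. We will move the surface to a position where it does apply, and then follow the island back along the isotopy.

Let $F$ be the union of $E$ and two parallel copies of $R$. Take $A$ from Lemma~\ref{lemrigid} with $n=0$, and put $L=\bd F\cup\bd A$. Let $J$ be the connected sum of two left-handed trefoils. Attach to $F\sqcup A$ the ribbons of Legendrian arcs, one fewer than the number of components of $L$, so that the boundary becomes a knot $K$. We choose each arc to contain a local knot of type $J$. The resulting surface $F_K$ has $d(F_K)=1$.

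The $j$-th local knot gives a copy $X_j$ of the exterior of $J$, namely a ball minus a tube around the knotted band. Let $D_j$ be a meridian disk of this tube. It has $\bd D_j\subset\bd X_j$ and meets $K$ in two points.

\begin{lemma}\label{lemcut}
Let $S$ be a Seifert surface of $K$ with $\chi(S)=\chi(K)$. Then $\chi(S)=\chi(F_K)$. After an isotopy, $S\cap D_j$ contains exactly one arc $\beta_j$, and cutting $S$ along the $\beta_j$ gives a surface which contains an isotopic copy of $F$ as a union of components.
\end{lemma}

\begin{proof}
Let $S$ meet the tori $\bd X_j$ minimally. Since $K$ has winding number zero in $S^3\setminus X_j$, the oriented curves $S\cap\bd X_j$ add up to zero in homology. Suppose that there are such curves and that they are not meridians. Then they are essential in $S$. Every essential annulus in the exterior of a composite knot has meridional boundary, so $\chi(S\cap X_j)<0$. Replacing $S\cap X_j$ by annuli along $\bd X_j$ raises $\chi$, a contradiction.

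Hence we may assume that $S$ misses $\bd D_j$. Then $S\cap D_j$ has one arc, which joins the two points of $K\cap D_j$. Cutting along these arcs gives a Seifert surface of $L$. As $\chi(S)\ge\chi(F_K)$, it follows from~\eqref{chiL} that equality holds and that the cut surface has maximal Euler characteristic. Now apply Lemma~\ref{lemrigid}.
\end{proof}

Fix such an $S$. By a {\it state} we mean a convex Seifert surface with $d=1$, identified with $S$ by a smooth isotopy. A state is {\it good} if it has an island of Euler characteristic $-1$ which is isotopic into $P$. Exactly one component of the negative region of a state contributes to $d$. It is either an island with $\chi=-1$, or a neighborhood of some boundary arcs and one proper arc. We call this island or proper arc the {\it core} of the state. When there are no annular islands, $R_+$ is isotopic to the complement of the core.

\begin{lemma}\label{lemgood}
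A state whose core can be isotoped off the arcs $\beta_j$ is good.
\end{lemma}

\begin{proof}
Remove the annular islands by Lemma~\ref{lemannulus}. The core $O$ misses one of the two copies of $R$. So $(E\setminus O)\sqcup R$ lies in $R_+$ and is quasipositive by Lemma~\ref{lemspine}. By Proposition~\ref{proplock} the core lies in $E$, and by Corollary~\ref{corlock} it is an island isotopic into $P$.
\end{proof}

\begin{lemma}\label{lemstart}
Suppose that $\bd S$ is transverse with $\slk(\bd S)=-\chi(S)-2$. Then $S$ is isotopic, relative to its boundary, to a good state.
\end{lemma}

\begin{proof}
By~\cite[Theorems~1.2 and~1.4]{eh}, the knot $J$ is uniformly thick. In particular, the solid torus $S^3\setminus X_j$ can be thickened to a standard neighborhood of a Legendrian knot. Hence $\bd D_j$ is isotopic in $X_j$ to a Legendrian unknot with $\tb=-1$. We carry $D_j$ and $S$ along this isotopy.

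Make $D_j$ tangent to $\xi$ at its two points on $\bd S$, so that these are elliptic points of opposite signs. Then make $D_j$ convex. It has a single dividing arc, so by flexibility we may assume that a leaf joins the two points. An arc joining two given points of a disk is unique up to isotopy. So we can isotope $S$, keeping its boundary fixed, until $\beta_j$ is this leaf.

Along the leaf, $\xi$ makes a left-handed half turn relative to $D_j$. Thus we can position $S$ near $\beta_j$ like the strip $\{z=0,\ |y|\le\pi/2\}$ in $\ker(\cos y\,dz-\sin y\,dx)$, with $\beta_j$ on the $y$-axis. After a perturbation, $\beta_j$ consists of a positive saddle and its two unstable separatrices. For a generic such $S$ the negative graph misses every $\beta_j$, and Lemma~\ref{lemgood} applies.
\end{proof}

\begin{lemma}\label{lemstep}
Let $S_0$ and $S_1$ be disjoint states which are parallel, compatibly with their identifications with $S$. If $S_0$ is good, then so is $S_1$.
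\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemannulus} to $S_0\sqcup S_1$ to remove all annular islands. The island of $S_0$ is then either $P$, or $P$ minus an annular component of $R_+$, which we remove as well. Thus the negative region of $S_0$ consists of $P$ and half-disks. We slide the ends of all the $\beta_j$ into one of these half-disks.

Suppose that $S_1$ is not good. By Lemma~\ref{lemcurve}, its positive region contains $P$ or a curve $c$ which crosses $C$. In the first case the positive region of $S_0\sqcup S_1$ contains a copy of $P\sqcup R$, contrary to Lemma~\ref{lemspine} and Proposition~\ref{proplock}.

In the second case, realize $c$ as a Legendrian curve on $S_1$, after a fold if it is isolating. Realize it also on $S_0$, meeting $C$ minimally. The two curves bound an annulus between $S_0$ and $S_1$, and the imbalance principle~\cite{honda1} gives a bypass along $S_0$. (If the bypass is degenerate, we separate its two corners.) Its attaching arc is $\gamma\cup\gamma'$, where $\gamma'$ is a non-separating arc of $P$, and $\gamma$ is an arc in $R_+$ with both ends on $C$ which is not boundary parallel. Orient $\gamma$ away from its common point with $\gamma'$.

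Attaching this bypass cuts $P$ along $\gamma'$, and adds to one side of the cut a negative strip along $\gamma$. Call the other side {\it left}. Let $\gamma_0\subset R_+$ be any arc disjoint from $\gamma$ which starts just to the left of $\gamma$ and ends on the dividing set. Continue it across $P$ parallel to $\gamma'$. After the first attachment this is the attaching arc of a trivial bypass, which always exists~\cite{honda2}. Since it is disjoint from $\gamma\cup\gamma'$, this bypass extends to $S_0$. So we may replace $\gamma$ by $\gamma_0$. This is the bypass rotation of~\cite{hkm3}.

We first arrange that $\gamma$ ends on a half-disk. If the left side of $\gamma$ can be joined to $\bd S_0$ in $R_+\setminus\gamma$, one replacement suffices. Otherwise the left side has positive genus. We then replace $\gamma$ by a non-separating arc in it, which brings us to the previous case.

Next suppose that $\gamma$ meets $\bigcup\beta_j$. Follow the left side of $\gamma$ to its first intersection with some $\beta_j$, and turn left along $\beta_j$. If we reach the half-disk, we stop. If we reach $\gamma$ again, we continue parallel to $\gamma$ up to its end. This gives an arc $\gamma_0$ as above, ending on a half-disk, with fewer intersections with $\bigcup\beta_j$. By induction we may assume that $\gamma$ misses all the $\beta_j$.

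Attaching the bypass now connects the annulus $P\setminus\gamma'$ to a half-disk. We obtain a state whose core is an arc disjoint from the $\beta_j$. This contradicts Lemma~\ref{lemgood}.
\end{proof}

\noindent
{\it Proof of Theorem~\ref{thmknot}.}\;\,
By Lemma~\ref{lemcut}, $\delta(K)=\delta(F_K)\le1$. The surface $F_K$ contains $P\sqcup R$, so it is not quasipositive. Theorem~\ref{thmupper} gives $\delta(K)=1$ and $1\le\nb(K)\le2$.

Suppose that $K$ bounds a Bennequin surface $S$ with one negative band. By~\eqref{slband}, $\chi(S)=\chi(K)$. It is a state without islands, so it is not good. By Lemma~\ref{lemstart} it is isotopic, relative to its boundary, to a good state.

We discretize this isotopy as in~\cite{honda2}. Divide it into short intervals. For each interval, choose a push-off of the surface, with transverse boundary, which is disjoint from all the surfaces of that interval. After a perturbation we obtain a finite sequence of states from the good state to $S$, in which consecutive terms are disjoint and parallel. By Lemma~\ref{lemstep} all of them are good, a contradiction.
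\qed

\section{Transverse links with sharp Bennequin inequality}

The isotopy in Lemma~\ref{lemannulus} may change the transverse type of the boundary. This cannot be avoided.

\begin{thm}\label{thmtrans}
There is a transverse link $T$ in $(S^3,\xi)$ with $\slk(T)=-\chi(T)$ which is not transversely isotopic to the closure of a strongly quasipositive braid.
\end{thm}

The structure $\xi$ is invariant under the action $(z_1,z_2)\mapsto(e^{it}z_1,e^{-it}z_2)$. Let $\pi:S^3\to S^2$ be the quotient map. The Legendrian fibers are those over the equator $\ell$. Take a generic simple closed curve $\beta\subset S^2$ which meets $\ell$ in four points. The torus $\Theta=\pi^{-1}(\beta)$ is convex, with four dividing curves parallel to the fibers. Let $b\subset\Theta$ be a section over $\beta$.

Across each of the four arcs of $\ell\setminus\beta$ draw a short arc. Let $\Omega$ be the sphere punctured at the eight endpoints. Every component of $S^2\setminus(\ell\cup\beta)$ contains a puncture, so $\beta$ and $\ell$ are in minimal position in $\Omega$. The following covering argument is taken from~\cite[\S4]{giroux3}.

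\begin{lemma}\label{lemtw}
Every Legendrian curve isotopic to $b$ in $\pi^{-1}(\Omega)$ has twisting at most $-2$ relative to the framing given by $\Theta$.
\end{lemma}

\begin{proof}
Lift the isotopy to the circle bundle over the annular cover of $\Omega$ associated with $\beta$. It lies over a compact annulus $\Omega'$ around the lift of $\beta$. By minimal position, the preimage of $\ell$ in $\Omega'$ consists of four spanning arcs and some boundary parallel arcs.

Attach collars to $\Omega'$ in which the boundary parallel arcs are joined, one at a time, to neighboring arcs, until only four spanning arcs remain. Then close up the annulus to a torus on which these arcs become four curves, each meeting $\beta$ once. The invariant contact structure extends over the product of this torus with $S^1$, with Legendrian fibers over the four curves. By~\cite{lutz} it is isomorphic to $\ker(\cos2s\,d\theta+\sin2s\,dr)$, where $\theta$ is the fiber coordinate and $\beta$ is isotopic to $\{r=0\}$.

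Pass to the cover in which $r\in\R$. It is tight and $\R$-invariant, and $b$ has intersection number four with the dividing set of the torus $\{r=0\}$. Now apply~\eqref{semilocal}.
\end{proof}

\noindent
{\it Proof of Theorem~\ref{thmtrans}.}\;\,
By a small isotopy of $\Theta$, make $b$ Legendrian so that it meets the dividing set in four points. Let $B\subset\Theta$ be the closure of the complement of one of the two negative annuli. Attach to $B$ the ribbon of the arc $b\setminus B$. We obtain a once-punctured torus $F_0$ with transverse boundary and $d(F_0)=0$. The framing of $b$ in $F_0$ is one less than its framing in $\Theta$.

The preimages of the four short arcs are ribbons of Legendrian fibers. Let $F$ be their union with $F_0$. Take $A$ from Lemma~\ref{lemrigid} with $n=0$, and put $T=\bd F\cup\bd A$. Then $\slk(T)=-\chi(F)$, and so $\slk(T)=-\chi(T)$.

Suppose that $T$ is transversely isotopic to the closure of a strongly quasipositive braid. Then $T$ bounds a Legendrian ribbon $S$~\cite[Proposition~3.2]{hayden}. It has maximal Euler characteristic, so by Lemma~\ref{lemrigid} it is isotopic, relative to $T$, to a surface containing $F_0$. The curve of $S$ corresponding to $b$ is non-separating. It can therefore be made Legendrian in the complement of $T$, with twisting zero relative to $S$. This Legendrian curve is isotopic to $b$ in $S^3\setminus T\subset\pi^{-1}(\Omega)$, and its twisting relative to the framing given by $\Theta$ is $-1$. This contradicts Lemma~\ref{lemtw}.
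\qed

\vspace{3mm}

We close with three problems which the arguments above leave open.

\begin{q}
Which pairs $(\delta,\nb)$ are realized by knots? Is $\nb(K)-\delta(K)$ bounded on knots?
\end{q}

\begin{q}
Can the link in Theorem~\ref{thmtrans} be taken to be a knot?
\end{q}

\begin{q}
Does $\nb(K)=\delta(K)$ hold for fibered knots?
\end{q}

\begin{thebibliography}{99}

\bibitem{bi} S.~Baader and M.~Ishikawa, {\it Legendrian graphs and quasipositive diagrams}, arXiv:math/0609592.

\bibitem{bennequin} D.~Bennequin, {\it Entrelacements et \'equations de Pfaff}, Ast\'erisque {\bf 107--108} (1983), 87--161.

\bibitem{ciks} M.~Capovilla-Searle, T.~Ito, K.~Kawamuro and R.~Sorsen, {\it On the negative band number}, arXiv:2504.17637.

\bibitem{eliashberg} Y.~Eliashberg, {\it Contact $3$-manifolds twenty years since J.~Martinet's work}, Ann. Inst. Fourier {\bf 42} (1992), 165--192.

\bibitem{etnyre} J.~Etnyre, {\it On knots in overtwisted contact structures}, arXiv:1012.3745.

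\bibitem{eh} J.~Etnyre and K.~Honda, {\it Cabling and transverse simplicity}, Ann. of Math. {\bf 162} (2005), 1305--1333.

\bibitem{ev} J.~Etnyre and J.~Van Horn-Morris, {\it Fibered transverse knots and the Bennequin bound}, arXiv:0803.0758.

\bibitem{giroux1} E.~Giroux, {\it Convexit\'e en topologie de contact}, Comment. Math. Helv. {\bf 66} (1991), 637--677.

\bibitem{giroux2} E.~Giroux, {\it Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. {\bf 141} (2000), 615--689.

\bibitem{giroux3} E.~Giroux, {\it Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. {\bf 76} (2001), 218--262.

\bibitem{hik} J.~Hamer, T.~Ito and K.~Kawamuro, {\it Positivities of knots and links and the defect of Bennequin inequality}, arXiv:1809.10836.

\bibitem{hartshorn} K.~Hartshorn, {\it Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. {\bf 204} (2002), 61--75.

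\bibitem{hayden} K.~Hayden, {\it Legendrian ribbons and strongly quasipositive links in an open book}, arXiv:1710.06036.

\bibitem{hedden} M.~Hedden, {\it Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant}, J. Knot Theory Ramifications {\bf 19} (2010), 617--629.

\bibitem{honda1} K.~Honda, {\it On the classification of tight contact structures I}, Geom. Topol. {\bf 4} (2000), 309--368.

\bibitem{honda2} K.~Honda, {\it Gluing tight contact structures}, Duke Math. J. {\bf 115} (2002), 435--478.

\bibitem{hkm3} K.~Honda, W.~Kazez and G.~Mati\'c, {\it Pinwheels and bypasses}, Algebr. Geom. Topol. {\bf 5} (2005), 769--784.

\bibitem{hkm1} K.~Honda, W.~Kazez and G.~Mati\'c, {\it The contact invariant in sutured Floer homology}, Invent. Math. {\bf 176} (2009), 637--676.

\bibitem{hkm2} K.~Honda, W.~Kazez and G.~Mati\'c, {\it Contact structures, sutured Floer homology and TQFT}, arXiv:0807.2431.

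\bibitem{is} N.~Iida and T.~Suzuki, {\it Bennequin-sharp links are strongly quasipositive}, arXiv:2611.38740.

\bibitem{ik} T.~Ito and K.~Kawamuro, {\it The defect of Bennequin--Eliashberg inequality and Bennequin surfaces}, arXiv:1703.09322.

\bibitem{juhasz} A.~Juh\'asz, {\it Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. {\bf 6} (2006), 1429--1457.

\bibitem{lutz} R.~Lutz, {\it Structures de contact sur les fibr\'es principaux en cercles de dimension trois}, Ann. Inst. Fourier {\bf 27} (1977), no.~3, 1--15.

\bibitem{mm} H.~Masur and Y.~Minsky, {\it Geometry of the complex of curves I: hyperbolicity}, Invent. Math. {\bf 138} (1999), 103--149.

\bibitem{mathews} D.~Mathews, {\it Chord diagrams, contact-topological quantum field theory, and contact categories}, arXiv:0903.1453.

\bibitem{myers} R.~Myers, {\it Simple knots in compact, orientable $3$-manifolds}, Trans. Amer. Math. Soc. {\bf 273} (1982), 75--91.

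\bibitem{rudolph} L.~Rudolph, {\it A characterization of quasipositive Seifert surfaces (Constructions of quasipositive knots and links, III)}, Topology {\bf 31} (1992), 231--237.

\bibitem{waldhausen} F.~Waldhausen, {\it On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. {\bf 87} (1968), 56--88.

\end{thebibliography}

\end{document}
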